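\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\sRep}{{\rm sRep}}
\newcommand{\sCoh}{{\rm sCoh}_{\rm f}}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Zt}{\mathbb{Z}/2}

\begin{document}

\title[Module categories over affine supergroup schemes]
{Module categories over affine supergroup schemes: a short proof and a correction}
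\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{affine supergroup scheme; tensor category; exact module category; comodule algebra; $2$-cocycle}

\begin{abstract}
Let $\G$ be any affine supergroup scheme over an algebraically closed field $k$ of characteristic different from $2$. We give a short classification of the indecomposable exact module categories over the tensor category $\sCoh(\G)$ of finite dimensional $\cO(\G)$-supermodules. They correspond $2:1$ to conjugacy classes of triples formed by a formal subgroup of $\G$, a homomorphism from its group of points to $\Zt$, and a $2$-cocycle. This reproves Gelaki's classification when $\G$ is finite and $|\G(k)|$ is odd, and corrects it in general. As originally stated, that classification fails for all other finite $\G$, and for the additive group in characteristic $0$.
\end{abstract}

\maketitle

\tableofcontents

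\section{Introduction}

Fix an algebraically closed field $k$ of characteristic different from $2$, and an affine supergroup scheme $\G$ over $k$. The finite dimensional supermodules over the Hopf superalgebra $\cO(\G)$ form a tensor category $\sCoh(\G)$. For finite groups, Ostrik \cite{O} and Etingof and Ostrik \cite{EO} described exact module categories by subgroups and $2$-cocycles, and \cite{EO} also covers finite supergroups in characteristic $0$. Gelaki took up affine group schemes in \cite{G1} and affine supergroup schemes in \cite{G2}. The main theorem of the latter paper, \cite[Theorem 5.5]{G2}, attaches two indecomposable exact module categories over $\sCoh(\G)$ to each conjugacy class of pairs $(\cH,\Psi)$, where $\cH\subset\G$ is a closed subgroup and $\Psi$ is an even $2$-cocycle on $\cH$. It asserts that every indecomposable exact module category occurs exactly once in this way.

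The purpose of this paper is to give a short proof of the classification. The statement has to be amended first, because \emph{it is false as it stands}.\footnote{Statements and numbering of \cite{G1,G2} refer to the arXiv versions.} For $\G=\Zt$ it predicts four module categories, and there are six (Example \ref{exZ2}). For the additive group in characteristic $0$ it predicts four, and there are infinitely many (Example \ref{exGa}). Two changes are needed. One must add to the data a homomorphism from the points of the subgroup to $\Zt$. When $\G$ is not finite, one must also allow formal subgroups and their cocycles.

In Theorem \ref{main} we prove the amended statement for \emph{every} affine supergroup scheme. For finite $\G$ we then recover the module categories of \cite{G2}, show that the original statement holds precisely when $|\G(k)|$ is odd (Corollary \ref{finite}), and pass to $\sRep(\G)$ (Corollary \ref{srep}). We do not revisit the applications to triangular Hopf algebras in \cite[Section 7]{G2}.

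The proof views $\sCoh(\G)$ as the category of comodules over the finite dual $K$ of $\cO(\G)$. Let $A$ be the internal endomorphism algebra of a simple object of a module category. After two elementary parity adjustments, Schur's lemma allows us to embed $A$ in $K$ as a comodule. The image $L$ is a subcoalgebra since $K$ is supercocommutative, and the product of $A$ necessarily has the form
$$a*b=a_1b_1\,\sigma(a_2,b_2).$$
The functional $\sigma$ is invertible, so this formula can be solved for $ab$, which shows that $L$ is a subalgebra of $K$. The subgroup and the cocycle thus appear together (Lemma \ref{core}). The two parity adjustments account for the ratio $2:1$ and for the homomorphism to $\Zt$. The argument needs no equivariant sheaves, pro-objects or projective covers, no tensor decomposition of $\cO(\G)$, and no classification of tensor subcategories. Apart from formal properties of comodules and internal Homs, its only outside input is the elementary Lemma \ref{tak}. No result of \cite{G1,G2} is used.

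Several ingredients are familiar. Reconstruction from internal endomorphisms comes from \cite{O,EO}, and so does the idea of proving exactness by splitting a sequence after tensoring. Comodule algebras were applied to module categories in \cite{AM,Mom}. The description of the simple modules and the freeness in the proof of Proposition \ref{exact} are super forms of results of Nakamura \cite{N} on pointed Hopf algebras. The twisted algebras $L_\sigma$ go back to \cite{S,DT}, and an injectivity test like the one in Lemma \ref{core} appears in \cite[Section 3]{X}. Splitting off a Clifford algebra is due to Wall \cite{W}. For abstract groups, the parity homomorphism is well known from graded division superalgebras (see, e.g., \cite{HK}).

\section{Preliminaries}

Vector spaces are $\Zt$-graded and linear maps are even, unless we say otherwise. Tensor products of algebras and coalgebras obey the Koszul sign rule. We write $\Delta(a)=a_1\ot a_2$, and leave out the signs prescribed by this rule in formulas with Sweedler notation. Our reference for tensor categories is \cite{EGNO}.

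\subsection{Affine supergroup schemes}
Let $\G$ be an affine supergroup scheme over $k$, so that $\cO(\G)$ is a supercommutative Hopf superalgebra. Its \emph{finite dual}
$$K:=\cO(\G)^{\circ}$$
consists of the functionals, of either parity, that vanish on a graded ideal of finite codimension. It is a supercocommutative Hopf superalgebra, whose product and counit we denote by $m$ and $\varepsilon$. A finite dimensional supercommutative superalgebra is a product of local ones with residue field $k$. Hence the coalgebras $K$ and $K\ot K$ are pointed, with grouplike elements $g$ and $g\ot h$ respectively, for $g,h\in\G(k)$.

\begin{lemma}[{\cite[Lemma 14]{T}, \cite[Lemma 5.2.10]{Mon}}]\label{tak}
A linear map from a pointed coalgebra to an algebra is invertible for convolution if and only if it takes every grouplike element to a unit. \qed
\end{lemma}

A \emph{formal subgroup} of $\G$ is a Hopf sub-superalgebra $L\subset K$. Its \emph{group of points} is $\Gamma(L):=L\cap\G(k)$. A \emph{$2$-cocycle} on $L$ is a convolution invertible even functional $\sigma:L\ot L\to k$ such that
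\begin{equation}\label{coc}
\begin{gathered}
\sigma(a_1b_1,c)\,\sigma(a_2,b_2)=\sigma(a,b_1c_1)\,\sigma(b_2,c_2),\\
\sigma(1,a)=\sigma(a,1)=\varepsilon(a).
\end{gathered}
\end{equation}
Two cocycles $\sigma,\sigma'$ are \emph{cohomologous} if there is a convolution invertible even functional $\tau:L\to k$ satisfying the convolution identity
\begin{equation}\label{cob}
(\tau\circ m)\,\sigma=\sigma'\,(\tau\ot\tau).
\end{equation}
If $\G$ is finite, then $K$ is the group algebra $k\G$. In that case the formal subgroups are the group algebras $k\cH$ of the closed supergroup subschemes $\cH\subset\G$, and the $2$-cocycles on $k\cH$ are the normalized even $2$-cocycles $\Psi:\cH\times\cH\to\mathbb{G}_m$.

\begin{definition}
A \emph{triple} $(L,\chi,\sigma)$ consists of a formal subgroup $L$ of $\G$, a group homomorphism $\chi:\Gamma(L)\to\Zt$, and a $2$-cocycle $\sigma$ on $L$. It is \emph{conjugate} to $(L',\chi',\sigma')$ if conjugation by some $g\in\G(k)$ carries $L$ to $L'$, $\chi$ to $\chi'$, and $\sigma$ to a cocycle cohomologous to $\sigma'$.
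\end{definition}

\subsection{Module categories over tensor categories}
Let $\C$ be a tensor category over $k$. We use the same definitions as \cite{G2}. A \emph{module category} is a locally finite $k$-linear abelian category $\M$ with a bilinear, biexact left action of $\C$. It is \emph{exact} if all additive module functors from $\M$ to module categories are exact. It is \emph{indecomposable} if it is nonzero and is not a direct sum of two nonzero module subcategories.

Let $\delta,M\in\M$. The functor $X\mapsto\Hom_\M(X\ot\delta,M)$ on $\C$ is left exact, so it is represented by an object $F(M)=\underline{\Hom}(\delta,M)$ of $\Ind(\C)$. The following facts are formal consequences of rigidity and Yoneda's lemma \cite[Section 7.9]{EGNO}.

The object $A=\underline{\End}(\delta):=F(\delta)$ is an algebra. If $X\to A$ and $Y\to A$ correspond to $f:X\ot\delta\to\delta$ and $f':Y\ot\delta\to\delta$, then their product $X\ot Y\to A$ corresponds to $f\circ(\id_X\ot f')$. In the same way $F(M)$ is a right $A$-module, and $F$ is a left exact $\C$-module functor from $\M$ to right $A$-modules in $\Ind(\C)$. In particular $F(X\ot\delta)=X\ot A$, and $F$ induces the bijections
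\begin{equation}\label{adj}
\Hom_\M(X\ot\delta,M)\cong\Hom(X,F(M))\cong\Hom_A(X\ot A,F(M)).
\end{equation}

\section{The tensor category $\sCoh(\G)$}

From now on $\C:=\sCoh(\G)$. By the definition of the finite dual, $\C$ is the tensor category of finite dimensional left $K$-supercomodules, and $\Ind(\C)$ is the category of all left $K$-supercomodules. We write $\rho(n)=n_{-1}\ot n_0$ for coactions.

A \emph{semi-invariant} of $N\in\Ind(\C)$ is a nonzero homogeneous vector $u\in N$ with $\rho(u)=g\ot u$ for some $g\in\G(k)$. We call $g$ its \emph{weight}, and $(g,|u|)\in\G(k)\times\Zt$ its \emph{type}. Since $K$ is pointed, each simple object of $\C$ is spanned by a semi-invariant, and so is invertible. Every nonzero object of $\Ind(\C)$ therefore contains a semi-invariant.

On a finite dimensional subobject of $N$, the algebra $\cO(\G)$ acts through a product of local superalgebras. This gives a decomposition
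$$N=\bigoplus_{g\in\G(k)}N_g,$$
where $N_g$ is the largest subobject whose simple subquotients all have weight $g$. We have $N_g\ot N'_h\subset(N\ot N')_{gh}$, and $N_g\ne0$ exactly when $N$ contains a semi-invariant of weight $g$.

\begin{lemma}\label{cofree}
Regard $K$ as an object of $\Ind(\C)$ via $\Delta$.
\begin{enumerate}
\item The morphisms $\theta:N\to K$ are the maps $(\id\ot f)\rho$, where $f$ is an even functional on $N$. Moreover, $f=\varepsilon\circ\theta$.
\item Every subobject $L\subset K$ is a subcoalgebra, and its semi-invariants are the nonzero multiples of its grouplike elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $(\id\ot f)\rho$ is colinear by coassociativity, and its composition with $\varepsilon$ is $f$. Conversely, apply $\id\ot\varepsilon$ to $\Delta\theta=(\id\ot\theta)\rho$.

(2) By supercocommutativity, $\Delta(L)\subset(K\ot L)\cap(L\ot K)=L\ot L$. If $\Delta(u)=g\ot u$, then $u=\varepsilon(u)g$.
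\end{proof}

\section{Admissible algebras}

In this section, algebras and their isomorphisms are taken in $\Ind(\C)$.

\begin{definition}
A nonzero algebra $A$ is \emph{admissible} if all its semi-invariants are invertible, and those of type $(1,0)$ are scalars.
\end{definition}

In an admissible algebra, products and inverses of semi-invariants are semi-invariants. Their types thus form a subgroup
$$T(A)\subset\G(k)\times\Zt.$$
If $u,v$ have the same type, then $uv^{-1}$ is a scalar. So each type in $T(A)$ determines its semi-invariant up to a scalar.

Let $L$ be a sub-superbialgebra of $K$ and $\sigma$ an even functional on $L\ot L$. By Lemma \ref{cofree}, the formula
\begin{equation}\label{star}
a*b:=a_1b_1\,\sigma(a_2,b_2)
\end{equation}
defines a morphism $L\ot L\to L$ with $\varepsilon(a*b)=\sigma(a,b)$. Morphisms to $K$ are determined by their compositions with $\varepsilon$. Hence $*$ is associative with unit $1$ if and only if $\sigma$ satisfies (\ref{coc}). When $L$ is a formal subgroup and $\sigma$ is a $2$-cocycle, we denote this algebra by $L_\sigma$.

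The next lemma is the main step of the proof.

\begin{lemma}\label{core}
Up to isomorphism, the admissible algebras whose semi-invariants are all even are exactly the algebras $L_\sigma$. We have $L_\sigma\cong L'_{\sigma'}$ if and only if $L=L'$ and $\sigma,\sigma'$ are cohomologous.
\end{lemma}

\begin{proof}
The semi-invariants of $L_\sigma$ are the multiples of the elements $g\in\Gamma(L)$. They are even, and they are invertible since $g*h=\sigma(g,h)gh$ and $\sigma(g,h)\neq0$. So $L_\sigma$ is admissible.

Conversely, let $A$ be admissible with $T(A)=\Gamma\times\{0\}$. For each $g\in\Gamma$ choose a semi-invariant $u_g$ of weight $g$, with $u_1=1$. These vectors are linearly independent, so there is an even functional $f$ on $A$ with $f(u_g)=1$ for all $g$. The morphism
$$\theta:=(\id\ot f)\rho:A\to K$$
sends $u_g$ to $g$. Its kernel contains no semi-invariant, hence is zero. By Lemma \ref{cofree}(2), $L:=\theta(A)$ is a subcoalgebra, and its set of grouplike elements is $\Gamma$.

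Transport the product of $A$ to a product $*$ on $L$, with unit $1$, and put $\sigma(a,b):=\varepsilon(a*b)$. Lemma \ref{cofree}(1) says that (\ref{star}) holds in $K$. For $g,h\in\Gamma$ we have $\sigma(g,h)gh=\theta(u_gu_h)\ne0$. Thus $\sigma$ is invertible by Lemma \ref{tak}, and (\ref{star}) gives
$$ab=(a_1*b_1)\,\sigma^{-1}(a_2,b_2)\in L\qquad(a,b\in L).$$
So $L$ is a sub-superbialgebra of $K$. As $\Gamma$ is a group, Lemma \ref{tak} applied to $\id_L$ shows that $L$ has an antipode. Finally, $\sigma$ satisfies (\ref{coc}) because $*$ is associative and unital. Hence $A\cong L_\sigma$.

By Lemma \ref{cofree}, a morphism of comodules $\varphi:L\to L'$ has the form $\varphi(a)=a_1\tau(a_2)$, and its image lies in $L$. If $\varphi$ is bijective, it follows that $L'\subset L$, and by symmetry $L'=L$. When $L'=L$, the map $\varphi$ is bijective exactly when $\tau$ is convolution invertible. Composing with $\varepsilon$, we see that $\varphi:L_\sigma\to L_{\sigma'}$ is multiplicative exactly when (\ref{cob}) holds.
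\end{proof}

To deal with odd semi-invariants, let
$$Q:=k[\xi]/(\xi^2-1),\qquad \xi\ \text{odd},$$
with the trivial coaction. Suppose that $B=\bigoplus_{g\in\Gamma}B_g$ is an algebra, where $\Gamma\subset\G(k)$ is a subgroup, and that $\chi:\Gamma\to\Zt$ is a homomorphism. Then
$$B^\chi:=\bigoplus_{g\in\Gamma}\xi^{\chi(g)}\ot B_g$$
is a subalgebra of $Q\ot B$. The element $\zeta:=\sqrt{-1}\,\xi\ot\xi$ of $Q\ot Q$ is even and $\zeta^2=1$. Therefore $b\mapsto\zeta^{\chi(g)}\ot b$, for $b\in B_g$, is an isomorphism of algebras
\begin{equation}\label{invol}
B\cong(B^\chi)^\chi.
\end{equation}
For a triple $(L,\chi,\sigma)$, set
$$A(L,\chi,\sigma):=(L_\sigma)^\chi,\qquad A^\circ(L,\chi,\sigma):=Q\ot(L_\sigma)^\chi.$$

\begin{proposition}\label{algebras}
Up to isomorphism, the admissible algebras are exactly the algebras $A(L,\chi,\sigma)$ and $A^\circ(L,\chi,\sigma)$. The two families are disjoint. Within either family, the isomorphism class determines, and is determined by, $L$, $\chi$ and the cohomology class of $\sigma$.
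\end{proposition}

\begin{proof}
First let $B$ be admissible with $(1,1)\notin T(B)$. Then $T(B)$ is the graph of a homomorphism $\chi:\Gamma\to\Zt$, for some subgroup $\Gamma\subset\G(k)$, and $B=\bigoplus_{g\in\Gamma}B_g$. For any homomorphism $\psi:\Gamma\to\Zt$, the semi-invariants of $B^\psi$ are the vectors $\xi^{\psi(g)}\ot u$, where $u$ is a semi-invariant of $B$ of weight $g$. So $B^\psi$ is admissible, and $T(B^\psi)$ is the graph of $\chi+\psi$. By (\ref{invol}), the operation $B\mapsto B^\chi$ is thus a bijection from isomorphism classes of admissible algebras whose group of types is the graph of $\chi$ to those whose group of types is $\Gamma\times\{0\}$, with inverse given by the same formula. By Lemma \ref{core}, the admissible algebras with $(1,1)\notin T(B)$ are exactly the $A(L,\chi,\sigma)$, with the stated uniqueness.

Now let $A$ be admissible with $(1,1)\in T(A)$. A semi-invariant of type $(1,1)$ squares to a nonzero scalar. Hence there is one, $\xi$, with $\xi^2=1$, and it is unique up to sign. The map
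$$\iota(a):=(-1)^{|a|}\,\xi a\xi$$
is an involutive algebra automorphism with $\iota(\xi)=-\xi$. It is colinear, since $\rho(\xi)=1\ot\xi$ and moving $\xi$ past $a_{-1}$ turns the sign $(-1)^{|a|}$ into $(-1)^{|a_0|}$. Its fixed subalgebra $B$ is the supercentralizer of $\xi$, and its $(-1)$-eigenspace is $\xi B$. So
$$A=B\oplus\xi B\cong Q\ot B.$$
The algebra $B$ is determined by $A$. It is admissible because inverses of $\iota$-fixed elements are $\iota$-fixed, and $(1,1)\notin T(B)$ because $\xi\notin B$.

Conversely, let $B$ be admissible with $(1,1)\notin T(B)$. Then $B$ has no two semi-invariants of equal weight and opposite parity. The semi-invariants of $Q\ot B$ are therefore the vectors $1\ot u$ and $\xi\ot u$, for $u$ a semi-invariant of $B$. So $Q\ot B$ is admissible and $(1,1)\in T(Q\ot B)$. Together with the first paragraph, this proves the proposition.
\end{proof}

\section{Exact module categories over $\sCoh(\G)$}

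For an admissible algebra $A$, let $\M(A)$ be the category of right $A$-modules of finite length in $\Ind(\C)$, with $\C$ acting by the tensor product on the left. Each $N\in\M(A)$ is a quotient of $X\ot A$ for some $X\in\C$. Indeed, $N$ is the directed union of the submodules generated by its finite dimensional subcomodules, and it has finite length.

\begin{proposition}\label{exact}
If $A$ is admissible, then $\M(A)$ is an indecomposable exact module category over $\C$. Its simple objects are the modules $S\ot A$, for $S\in\C$ simple.
\end{proposition}

\begin{proof}
A nonzero submodule of $A$ contains a semi-invariant, which is invertible. So $A$ is a simple module, and so is $S\ot A$ for every simple $S\in\C$. Any nonzero module contains some simple $S\in\C$, and thus receives a nonzero map from $S\ot A$. Hence there are no other simple modules. Filtering $X\in\C$ by simple objects, we see that $X\ot-$ preserves finite length. Since $\End_A(S\ot A)=\End_A(A)=k$, all Hom spaces in $\M(A)$ are finite dimensional. So $\M(A)$ is a module category. It is indecomposable because the invertible objects of $\C$ permute its simple objects transitively.

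Let $N_\bullet$ be a short exact sequence in $\M(A)$, viewed as a complex. If we forget the coaction, its terms are iterated extensions of the free $A$-supermodules $S\ot A$. They are therefore free, and $N_\bullet$ splits as a sequence of $A$-supermodules.

For a right $A$-supermodule $V$, let $\Phi(V)$ be the space $K\ot V$ with coaction $\Delta\ot\id$ and action $(x\ot v)a=xa_{-1}\ot va_0$. Then $\Phi$ is an additive functor to right $A$-modules in $\Ind(\C)$. For $N\in\M(A)$, the map
$$K\ot N\to\Phi(N),\qquad x\ot n\mapsto xn_{-1}\ot n_0,$$
is colinear, $A$-linear and natural in $N$. It is bijective because $K$ has an antipode. Thus $K\ot N_\bullet\cong\Phi(N_\bullet)$ is contractible as a complex of $A$-modules in $\Ind(\C)$.

It follows that $\eta\ot\id:N_\bullet\to K\ot N_\bullet$ is null-homotopic, where $\eta:k\to K$ is the unit. The terms of $N_\bullet$ have finite length, so the homotopy takes values in $X\ot N_\bullet$ for some finite dimensional subobject $X\subset K$ containing $1$. Hence $\eta\ot\id:N_\bullet\to X\ot N_\bullet$ is null-homotopic in $\M(A)$.

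Now let $E$ be an additive module functor from $\M(A)$ to a module category, and let $H$ be a homology object of $E(N_\bullet)$. Applying $E$ to the homotopy shows that $\eta\ot\id:E(N_\bullet)\to X\ot E(N_\bullet)$ is null-homotopic. The induced map $\eta\ot\id:H\to X\ot H$ is therefore zero. It is also a monomorphism, as the action is biexact. So $H=0$, and $E$ is exact.
\end{proof}

\begin{proposition}\label{recon}
Let $\M$ be an indecomposable exact module category over $\C$, and let $\delta\in\M$ be simple. Then $A:=\underline{\End}(\delta)$ is admissible, and $F=\underline{\Hom}(\delta,-)$ is an equivalence of module categories $\M\to\M(A)$.
\end{proposition}

\begin{proof}
By (\ref{adj}) and Schur's lemma, $\Hom(k,A)=\End_\M(\delta)=k$. A semi-invariant $u\in A$ spans a simple object $S$, and corresponds to a nonzero morphism $S\ot\delta\to\delta$. This is an isomorphism, as both objects are simple. Hence there is also an isomorphism $S^*\ot\delta\to\delta$, which gives a semi-invariant $u'\in A$. The products $uu'$ and $u'u$ correspond to automorphisms of $\delta$, so they are nonzero scalars. Thus $A$ is admissible.

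Call the set of isomorphism classes of the objects $S\ot\delta$, for $S\in\C$ simple, the \emph{orbit} of $\delta$. Let $M\in\M$ be simple. If $F(M)\ne0$, then $F(M)$ contains a simple $S\in\C$, so $M\cong S\ot\delta$ by (\ref{adj}). Thus $F$ sends the simple objects in the orbit to the simple modules $S\ot A$, and all other simple objects to $0$. Being left exact, $F$ takes values in $\M(A)$. Since $\M$ is exact, $F$ is exact.

For any $M\in\M$, choose an epimorphism $X\ot A\to F(M)$ with $X\in\C$. By (\ref{adj}), it equals $F(f)$ for some $f:X\ot\delta\to M$. All composition factors of the image $M_\delta$ of $f$ lie in the orbit of $\delta$. None of those of $M/M_\delta$ do, because $F(M/M_\delta)=0$. Repeating this with one simple object $\delta'$ from each orbit and comparing composition factors, we get $M=\bigoplus_{\delta'}M_{\delta'}$. So $\M$ is a direct sum of module subcategories indexed by the orbits. As $\M$ is indecomposable, there is only one orbit, and $f$ is an epimorphism.

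Every object of $\M$ is therefore the cokernel of a morphism $Y\ot\delta\to X\ot\delta$, with $X,Y\in\C$. By (\ref{adj}) and the exactness of $F$, it follows that $F$ is fully faithful. Likewise, every object of $\M(A)$ is the cokernel of a morphism $Y\ot A\to X\ot A$, and this morphism comes from $\M$ by (\ref{adj}). So $F$ is essentially surjective.
\end{proof}

For a triple $(L,\chi,\sigma)$, set
$$\M(L,\chi,\sigma):=\M(A(L,\chi,\sigma)),\qquad
\M^\circ(L,\chi,\sigma):=\M(A^\circ(L,\chi,\sigma)).$$
The classification now follows.

\begin{theorem}\label{main}
Let $\G$ be any affine supergroup scheme over $k$. Up to equivalence, the indecomposable exact module categories over $\sCoh(\G)$ are exactly the categories $\M(L,\chi,\sigma)$ and $\M^\circ(L,\chi,\sigma)$. The two families are disjoint, and two members of the same family are equivalent if and only if their triples are conjugate. In other words, conjugacy classes of triples correspond $1:2$ to equivalence classes of indecomposable exact module categories.
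\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{algebras}, \ref{exact} and \ref{recon}.

Let $A$ and $A'$ be admissible. For $S\in\C$ simple and $X\in\C$ we have
$$\Hom_A(X\ot S\ot A,S\ot A)\cong\Hom(X,S\ot A\ot S^*).$$
This identifies $\underline{\End}(S\ot A)$ with the algebra $S\ot A\ot S^*$, whose product uses the evaluation $S^*\ot S\to k$. An equivalence $\M(A')\to\M(A)$ takes the simple object $A'$ to some $S\ot A$, and so gives an isomorphism of algebras $A'\cong S\ot A\ot S^*$. Conversely, such an isomorphism gives $\M(A)\cong\M(A')$, by Proposition \ref{recon} with $\delta=S\ot A$.

Let $S$ be spanned by a vector $s$ of type $(g,e)$, and let $s^*$ be the dual vector. The map $a\mapsto(-1)^{e|a|}\,s\ot a\ot s^*$ identifies $S\ot A\ot S^*$ with the superalgebra $A$ equipped with the coaction $a\mapsto g\,a_{-1}\,g^{-1}\ot a_0$. On the algebras $A(L,\chi,\sigma)$ and $A^\circ(L,\chi,\sigma)$, this change of coaction preserves each family and conjugates the triple by $g$. The remaining assertions thus follow from Proposition \ref{algebras}.
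\end{proof}

The following two examples disprove the statement of \cite[Theorem 5.5]{G2}. Both are counts, so they do not depend on how the module categories attached to a pair $(\cH,\Psi)$ are defined.

\begin{example}\label{exZ2}
Let $\G=\Zt$. As $H^2(\Zt,k^\times)=0$, there are two classes of pairs $(\cH,\Psi)$, so \cite{G2} predicts four module categories. However, there are three classes of triples, since for $L=K$ there are two choices of $\chi$. Theorem \ref{main} gives six module categories.

This can be checked independently. Here $\sCoh(\G)$ is the fusion category of vector spaces graded by $\Zt\times\Zt$. Its indecomposable exact module categories correspond to subgroups equipped with a second cohomology class \cite[Example 7.4.10]{EGNO}. There are five subgroups, and only the whole group carries a nontrivial class, of which it has one. The total is again six. One of the cases missed in \cite{G2} is the diagonal subgroup, where the nontrivial point of $\G$ acts on simple objects as the parity shift does.
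\end{example}

\begin{example}\label{exGa}
Let $\G=\mathbb{G}_a$ in characteristic $0$. The only closed subgroups are $0$ and $\G$. Their normalized $2$-cocycles are trivial, because the units of $k[x,y]$ are constant. So \cite{G2} again predicts four module categories. But the span of any abstract subgroup of $\G(k)=(k,+)$ is a formal subgroup, and conjugation is trivial. By Theorem \ref{main}, the subgroups $n\mathbb{Z}$, $n\ge1$, give infinitely many inequivalent indecomposable exact module categories. The source of the discrepancy is that tensor subcategories of $\sCoh(\G)$ need not come from closed subgroups, contrary to \cite[Lemma 3.5]{G2}.
\end{example}

\begin{remark}
With the grading omitted, our proofs apply to an affine group scheme $G$ in any characteristic, and $Q$ and $\chi$ disappear. They give a bijection between conjugacy classes of pairs $(L,\sigma)$ and equivalence classes of indecomposable exact module categories over finite dimensional $\cO(G)$-modules. For finite $G$, this is \cite[Theorem 3.9]{G1}. In general that theorem also needs formal subgroups, as $G=\mathbb{G}_a$ shows.
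\end{remark}

\section{Exact module categories over finite supergroup schemes}

In this section $\G$ is finite, so triples have the form $(k\cH,\chi,\Psi)$ with $\chi:\cH(k)\to\Zt$. We compare Theorem \ref{main} with the categories of equivariant sheaves in \cite[Definition 4.1]{G2}.

An object of the category $\M(\cH,\Psi)$ defined there is an object $N\in\C$ with an isomorphism between its pullbacks along the projection and the multiplication $\G\times\cH\to\G$, which is multiplicative up to $\Psi$. In terms of points, this is a family of $R$-linear automorphisms $n\mapsto n\cdot h$ of $N\ot R$, natural in the supercommutative superalgebra $R$ and in $h\in\cH(R)$. They are required to cover right translation by $h$ and to satisfy
\begin{equation}\label{equiv}
(n\cdot h)\cdot h'=\Psi(h,h')\,n\cdot(hh').
\end{equation}
The category $\M^\circ(\cH,\Psi)$ is its ungraded version.

\begin{lemma}\label{compare}
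There are equivalences of module categories
$$\M(\cH,\Psi)\cong\M(k\cH,0,\Psi),\qquad\M^\circ(\cH,\Psi)\cong\M^\circ(k\cH,0,\Psi).$$
\end{lemma}

\begin{proof}
Put $A:=(k\cH)_\Psi$. By evaluation at the universal point $h\in\cH(\cO(\cH))$, a natural family of maps $n\mapsto n\cdot h$ is the same as a linear map $N\ot k\cH\to N$. The family covers right translations exactly when this map is $\cO(\G)$-linear. It consists of automorphisms satisfying (\ref{equiv}) exactly when the map is a unital right action of $A$. In both descriptions $\C$ acts by the tensor product on the left, so we get the first equivalence.

These objects are the finite dimensional supermodules over the smash product $D$ of $\cO(\G)$ with the super opposite of $A$, and $\M^\circ(\cH,\Psi)$ consists of the finite dimensional ungraded $D$-modules. An object $N$ of $\M(Q\ot A)$ is a finite dimensional $D$-supermodule with an odd involution $\xi$ commuting with $D$. The functor $N\mapsto N/N(\xi-1)$ commutes with the action of $\C$, and is an equivalence onto $\M^\circ(\cH,\Psi)$. Its inverse sends $V$ to the sum of an even and an odd copy of $V$, interchanged by $\xi$ and by the odd elements of $D$.
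\end{proof}

\begin{corollary}\label{finite}
Let $\G$ be finite. As $(\cH,\Psi)$ runs over the conjugacy classes of pairs, the categories $\M(\cH,\Psi)$ and $\M^\circ(\cH,\Psi)$ are pairwise inequivalent indecomposable exact module categories over $\sCoh(\G)$. They form a complete list if and only if $|\G(k)|$ is odd.
\end{corollary}

\begin{proof}
By Lemma \ref{compare}, they are the categories in Theorem \ref{main} with $\chi=0$. If $|\G(k)|$ is odd, then every $\chi$ is zero. Otherwise $\G(k)$ has a subgroup of order $2$, and its span is a formal subgroup admitting a nonzero $\chi$.
\end{proof}

Finally, we obtain the corrected form of the parametrization in \cite[Theorem 6.12]{G2}.

\begin{corollary}\label{srep}
Let $\G$ be finite. The equivalence classes of indecomposable exact module categories over $\sRep(\G)$ correspond $2:1$ to the conjugacy classes of triples $(k\cH,\chi,\Psi)$.
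\end{corollary}

\begin{proof}
The categories $\sCoh(\G)$ and $\sRep(\G)$ are the categories of finite dimensional modules and comodules over one finite dimensional Hopf algebra, the bosonization of $\cO(\G)$. So they are dual to each other with respect to the fiber functor. (The order of the tensor product is immaterial, since $\sRep(\G)$ is symmetric.) By \cite[Theorem 3.31]{EO}, the equivalence classes of exact module categories over a finite tensor category and over its dual are in a bijection that respects direct sums. It remains to apply Theorem \ref{main}.
\end{proof}

\end{document}
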